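\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\coinf}{C_0^\infty}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ }

\begin{document}
\allowdisplaybreaks

\title[Criteria for $L^p$ estimates for Schr\"odinger operators]{Necessary and sufficient conditions for maximal inequalities and Riesz transform estimates for Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $n\ge1$ and $1<p<\infty$, we characterize the nonnegative locally integrable potentials $V$ on $\RR^n$ for which $-\Delta+V$ satisfies the $L^p$ maximal inequality, and those for which its Riesz transforms are bounded on $L^p$. The criteria are local multiplier estimates for the solution that equals $1$ on the boundary of a ball. They replace the reverse H\"older assumption in theorems of Shen and of Auscher and Ben Ali. For $p>n/2$, we also show that this assumption is equivalent to the uniformity of the maximal inequality in the coupling constant.
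\end{abstract}

\maketitle

\begin{quote}
{\footnotesize\tableofcontents}
\end{quote}

\section{Introduction and main results}

Fix $n\ge1$ and a nonnegative $V\in L^1_{loc}(\RR^n)$. We write $H$ for the self-adjoint realization of $-\Delta+V$ with form domain $\V=\{u\in W^{1,2}\,;\,V^{1/2}u\in L^2\}$, and $\D_p(H)=(H+1)^{-1}L^p$ for its domain in $L^p=L^p(\RR^n)$. The $L^p$ maximal inequality is
\begin{equation}\label{max}
\|\Delta u\|_p+\|Vu\|_p\le C\|Hu\|_p,\qquad u\in\D_p(H).
\end{equation}
It always holds for $p=1$, but for $p>1$ it can fail even when $V$ is bounded. If $V\in L^p_{loc}$, then $\coinf(\RR^n)$ is a core \cite{Ka}, so that \eqref{max} is the same as the a priori inequality for test functions.

Let $B_q$ be the class of weights $w>0$ with $(\av_Qw^q)^{1/q}\le C\av_Qw$ on all cubes, where $\av_E$ is the mean over $E$. Auscher and Ben Ali \cite{AB} proved that $V\in B_q$ implies \eqref{max} for $1<p<q+\ep$. Shen \cite{Sh1} had obtained this for $q\ge n/2$ and $n\ge3$. The extensions to manifolds, magnetic fields and systems \cite{BB,Be,ALLOR} keep a reverse H\"older hypothesis. Another line of work, on the separation problem of Everitt and Giertz \cite{EG}, gives sufficient conditions that limit the oscillation of $V$, such as $|\nabla V|\le\gamma V^{3/2}$ \cite{Da,Ok,Ot}. On the real line one can go further by ODE methods, see \cite{CS} and its references. For $n\ge2$ we know of no earlier local condition that is both necessary and sufficient.

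Our condition involves one function for each ball $B$. The \emph{gauge} $h_B$ is the solution of
$$
-\Delta h_B+Vh_B=0\ \text{ in }B,\qquad h_B=1\ \text{ on }\partial B.
$$
It takes values in $[0,1]$. We denote by $r_B$ the radius of $B$ and by $tB$ the concentric ball of radius $tr_B$.

\begin{theo}\label{th:max}
Let $1<p<\infty$. Then \eqref{max} holds if and only if there is a constant $K$ such that
\begin{equation}\label{C2}
\|\phi\,Vh_B\|_p\le K\|\nabla^2\phi\|_p\quad\text{for all balls $B$ and all }\phi\in\coinf(\tfrac12B).
\end{equation}
\end{theo}

Thus $\Delta h_B=Vh_B$ has to multiply $W^{2,p}$ into $L^p$, locally and uniformly. This is a trace inequality for the usual Sobolev space, which can be expressed with capacities \cite{MS} or with tests on cubes \cite{KS}. Some reference to solutions cannot be avoided, since the validity of \eqref{max} may change when $V$ is multiplied by a constant (Remark \ref{rem:ex}).

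We turn to the Riesz transforms, that is, to the inequalities
\begin{align}
\|\nabla u\|_p&\le C\|H^{1/2}u\|_p,\qquad u\in\V,\label{grad}\\
\|\nabla u\|_p+\|V^{1/2}u\|_p&\le C\|H^{1/2}u\|_p,\qquad u\in\V.\label{RT}
\end{align}
Both hold for every $V$ when $1<p\le2$; see \cite{Si,AB}, and \cite[Section 3]{Ou} for an account of Dziuba\'nski's dimension-free bounds. For $V\in B_q$, \cite{Sh1,AB} give \eqref{RT} for $p<2(q+\ep)$ and \eqref{grad} for $p<q^*+\ep$. Here $q^*=qn/(n-q)$ if $q<n$, and $q^*=\infty$ otherwise. For operators without a potential, the range $p>2$ is characterized by reverse H\"older inequalities for the gradients of all harmonic functions \cite{Sh2,CJKS}. With a potential, the gauge again decides.

\begin{theo}\label{th:riesz}
Let $2<p<\infty$.
\begin{enumerate}
\item Inequality \eqref{grad} holds if and only if there is $K$ such that $\|\phi\nabla h_B\|_p\le K\|\nabla\phi\|_p$ for all balls $B$ and all $\phi\in\coinf(\frac12B)$.
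\item Inequality \eqref{RT} holds if and only if there is $K$ such that $\|\phi\nabla h_B\|_p+\|\phi V^{1/2}h_B\|_p\le K\|\nabla\phi\|_p$ for the same $B$ and $\phi$.
\end{enumerate}
\end{theo}

Up to the endpoint, the test functions can be dropped. Set
$$
S_2(q)=\sup_Br_B^2\big(\av_{\frac12B}(Vh_B)^q\big)^{1/q},\qquad
S_1(q)=\sup_Br_B\big(\av_{\frac12B}|\nabla h_B|^q\big)^{1/q}.
$$

\begin{cor}\label{cor:av}
Let $1<q<\infty$.
\begin{enumerate}
\item If \eqref{max} holds for $p=q$, then $S_2(q)<\infty$. If $S_2(q)<\infty$, then \eqref{max} holds for $1<p<q$, and also for $p=q$ when $q>n/2$.
\item Let $q>2$. If \eqref{grad} holds for $p=q$, then $S_1(q)<\infty$. If $S_1(q)<\infty$, then \eqref{grad} holds for $1<p<q$, and also for $p=q$ when $q>n$.
\item If $S_2(q)<\infty$, then \eqref{RT} holds for $1<p<2q$ and \eqref{grad} holds for $1<p<q^*$.
\end{enumerate}
\end{cor}

One has $S_2(q+\ep)<\infty$ for $V\in B_q$ (Remark \ref{rem:Bq}), so this contains the results of \cite{Sh1,AB} quoted above. Here are two more consequences. The first settles the separation problem. The second is an explicit condition that requires neither doubling nor regularity of $V$.

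\begin{cor}\label{cor:dom}
Let $1<p<\infty$. Then $\D_p(H)=\{u\in W^{2,p}\,;\,Vu\in L^p\}$ if and only if \eqref{C2} holds for the balls of radius at most $1$.
\end{cor}

\begin{cor}\label{cor:rho}
For $0<\theta<1$ there is $\ep=\ep(n,\theta)\in(0,\frac12]$ with the following property. Let $q>1$, $A<\infty$, and let $\rho>0$ be an $\ep$-Lipschitz function on $\RR^n$. Assume that for every $x$,
\begin{enumerate}
\item $V\ge\rho(x)^{-2}$ on a subset of $B(x,\rho(x))$ of relative measure at least $\theta$;
\item $\sigma^2(\av_{B(x,\sigma)}V^q)^{1/q}\le A$ for $0<\sigma\le\rho(x)$.
\end{enumerate}
Then $S_2(q)<\infty$.
\end{cor}

For instance, take $\rho=\ep e^{-|x|}$ and any measurable set $E$ that fills a portion $\theta$ of each ball $B(x,\rho(x))$. Then $V=4\rho^{-2}\one_E$ satisfies \eqref{max} and \eqref{RT} for all $1<p<\infty$.

Our last result explains the role of the class $B_p$.

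\begin{theo}\label{th:conv}
Let $\max(1,n/2)<p<\infty$ and $V\not\equiv0$. The potentials $\mu V$, $\mu>0$, satisfy \eqref{max} with a constant independent of $\mu$ if and only if $V\in B_p$. This equivalence fails for every $p$ with $1<p\le n/2$.
\end{theo}

We do not treat the reverse inequalities of \cite{AB} for $p<2$, nor the operator $V^{1/2}H^{-1/2}$ on its own.

\medskip

As in \cite{Sh1,AB}, we work with local solutions rather than with kernels. The proofs of Theorems \ref{th:max} and \ref{th:riesz} have four ingredients.

1) A Fefferman--Phong type inequality for solutions, valid for every $V$.

2) A pointwise comparison of $H^{-1}$ and $H^{-1/2}$ with positive dyadic operators built from gauges.

3) A grouping of scales into blocks on which the gauge is almost constant. It bounds the $p$-th power of the unknown norm by its $(p-1)$-th power, and this is how the endpoint is reached. The summation by parts that starts the argument is standard in the theory of trace inequalities, see \cite{COV}.

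4) A weight $m$, defined for every $V$, which plays the role of Shen's auxiliary function. It is combined with approximation by harmonic functions in the manner of \cite{CP,Sh2}.

\medskip

Functions are real-valued, balls are open, and suprema of functions are essential. We write $M$ for the uncentered maximal operator over balls and $M_qf=(M|f|^q)^{1/q}$. Unless otherwise stated, the constants in $\lesssim$ and $\sim$ depend only on $n$ and on the exponents. The letter $s$ stands for $1$ or $2$.

\section{The gauge of a ball}

A \emph{solution} in a ball $B$ is a function $v\in W^{1,2}(B)\cap L^\infty(B)$ with $\Delta v=Vv$ in the sense of distributions. A \emph{subsolution} satisfies $\Delta v\ge Vv$ instead. Since $V\in L^1(B)$, these relations can be tested against nonnegative elements of $W^{1,2}_0(B)\cap L^\infty(B)$. Testing against $v^+$ gives the comparison principle: a subsolution with $v^+\in W_0^{1,2}(B)$ is nonpositive. If $u\in W^{1,2}(B)\cap L^\infty(B)$, minimizing the energy gives a unique solution $v$ with $u-v\in W_0^{1,2}(B)$, and $v\ge0$ if $u\ge0$. The gauge corresponds to $u=1$. We set
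$$
\delta(B)=\av_B(1-h_B)\in[0,1],\qquad m(x)=\sup_{B\ni x}\frac{\delta(B)}{r_B}.
$$

\begin{lem}\label{lem:gauge}
Let $B$ be a ball of radius $r$ and $0<t<1$.
\begin{enumerate}
\item If $v\ge0$ is a subsolution in $B$, then $v\le(\sup_Bv)h_B$ and $\sup_{tB}v\le C_t\av_Bv$. In particular, $h_B\le h_{B'}$ on $B'$ if $B'\subset B$, and $\delta(B)\le2^n\delta(2B)$.
\item $\int_{tB}Vh_B\le C_t\,r^{n-2}\delta(B)$.
\item $\|\xi\nabla h_B\|_2\le2\|\nabla\xi\|_2$ if $\xi$ is Lipschitz with compact support in $B$.
\item If $B'\subset\frac14B$ is a ball, then $1-h_B\ge2^{-n}\av_{B'}(1-h_B)$ on $B'$.
\item On $\frac12B$ one has $(\inf_BV)\,h_B\lesssim r^{-2}$, and $r^sh_B\lesssim(H+\lambda)^{-s/2}\one_B$ for $0<\lambda\le r^{-2}$.
\end{enumerate}
\end{lem}

\pf{Proof} Item 1 follows from comparison and from the subharmonicity of $v$. For item 2, test $\Delta(h_B-1)=Vh_B$ against a cutoff. For item 3, test it against $\xi^2h_B$. For item 4, use the mean value inequality for the nonnegative superharmonic function $1-h_B$ on $B(x,2r_{B'})$, $x\in B'$.

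For item 5, take a smooth $\zeta$ with $0\le\zeta\le1$, $\zeta=0$ on $\frac12B$, $\zeta=1$ near $\partial B$ and $|\Delta\zeta|\lesssim r^{-2}$. Then $h_B-\zeta\in W_0^{1,2}(B)$, and for $0\le\tau\le2r^{-2}$,
$$
(-\Delta+V+\tau)(h_B-\zeta)\le\tau+\Delta\zeta\lesssim r^{-2}.
$$
Comparison with a constant gives the first assertion. Comparison with $(H+\tau)^{-1}\one_B$ gives the second one for $s=2$ and $0<\lambda\le2r^{-2}$. For $s=1$, keep the part $\tau<r^{-2}$ of
\begin{equation}\label{sub}
(H+\lambda)^{-1/2}=\frac1\pi\int_0^\infty(H+\lambda+\tau)^{-1}\frac{d\tau}{\sqrt\tau}.
\end{equation}
\qed

The next lemma is our substitute for the Fefferman--Phong inequality. From now on,
$$
W_2=V,\qquad W_1=m.
$$

\begin{lem}\label{lem:FP}
Let $v\ge0$ be a solution in $2B$ and $r=r_B$. Then
$$
\delta(B)\sup_Bv\lesssim r^s\av_{2B}(W_sv)\qquad\text{and}\qquad\delta(B)\sup_Bv\lesssim r\big(\av_{2B}|\nabla v|^2\big)^{1/2}.
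$$
\end{lem}

\pf{Proof} For $s=1$, the first inequality follows from Lemma \ref{lem:gauge}(1), because $\delta(2B)\le2rm$ on $2B$.

Let $U$ be harmonic in $2B$ with $z=U-v\in W_0^{1,2}(2B)$, and put $a=\inf_BU$. Then $z\ge0$, and $\sup_Bv\le\sup_BU\lesssim a$ by Harnack's inequality. In $B$ we have
$$
(-\Delta+V)z=VU\ge aV=a(-\Delta+V)(1-h_B).
$$
Hence $z\ge a(1-h_B)$ in $B$, and so $\delta(B)\sup_Bv\lesssim\av_{2B}z$. Since $-\Delta z=Vv$, the last mean is $\lesssim r^2\av_{2B}(Vv)$. By Poincar\'e's inequality and $\|\nabla z\|_{L^2(2B)}\le\|\nabla v\|_{L^2(2B)}$, it is also $\lesssim r(\av_{2B}|\nabla v|^2)^{1/2}$. \qed

\section{A dyadic model for the resolvent}

From here on, a cube is a set $8^k(j+[0,1)^n)$ with $k\in\mathbb Z$ and $j\in\mathbb Z^n$. We write $r_Q$ for the side of $Q$ and $\widehat Q$ for its parent. Let $Q^*$ be the concentric ball of radius $4\sqrt n\,r_Q$. Then
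\begin{equation}\label{geo}
Q\subset\tfrac14Q^*,\qquad Q^*\subset\tfrac14\widehat Q^*,\qquad2Q^*\subset\tfrac12\widehat Q^*,
\end{equation}
and $B(x,3\sqrt n\,r_Q)\subset Q^*\subset B(x,5\sqrt n\,r_Q)$ for $x\in Q$. Consequently, if $x\in\frac12Q^*$ and if $Q_-$, $Q_+$ are the cubes of sides $r_Q/8$, $64r_Q$ that contain $x$, then
\begin{equation}\label{geo2}
Q_-^*\subset Q^*\subset\widehat Q^*\subset Q_+^*.
\end{equation}
We set
$$
h_Q=h_{Q^*},\qquad\delta_Q=\av_{Q^*}(1-h_{\widehat Q}),\qquad f_Q=\sup\{\av_B|f|\,;\,B\supset Q\}.
$$
Note that $f_{\widehat Q}\le f_Q$, that $f_Q\le Mf$ on $Q$ and $f_Q\lesssim Mf$ on $Q^*$, and that $f_Q\lesssim f_{Q'}$ whenever $Q'\subset Q^*$.

\begin{lem}\label{lem:upper}
If $\lambda>0$ and $f\ge0$ is bounded with compact support, then
$$
(H+\lambda)^{-s/2}f\lesssim\sum_Qr_Q^sf_Qh_Q\one_Q.
$$
\end{lem}

\pf{Proof} Let $z_Q\in W_0^{1,2}(Q^*)$ solve $(-\Delta+V+\lambda)z_Q=f$ in $Q^*$, and extend it by $0$. The solution with right hand side $1$ is $\lesssim\min(r_Q^2,\lambda^{-1})$. By comparison and duality,
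$$
0\le z_Q\le z_{\widehat Q},\qquad z_Q\lesssim r_Q^2\|f\|_\infty,\qquad\int z_Q\lesssim\min(r_Q^2,\lambda^{-1})\int_{Q^*}f.
$$
Along an increasing chain of cubes, $z_Q$ tends to $(H+\lambda)^{-1}f$, because $\coinf(\RR^n)$ is dense in $\V$. If $Q''$ is the parent of $\widehat Q$, then $z_{Q''}-z_{\widehat Q}$ is a nonnegative subsolution in $\widehat Q^*$. By Lemma \ref{lem:gauge}(1),
$$
z_{Q''}-z_{\widehat Q}\lesssim\min(r_Q^2,\lambda^{-1})f_Qh_Q\quad\text{on }Q^*.
$$
Summing over the cubes that contain a given point, we get
$$
(H+\lambda)^{-1}f\lesssim\sum_Q\min(r_Q^2,\lambda^{-1})f_Qh_Q\one_Q.
$$
This proves the case $s=2$, and \eqref{sub} gives the case $s=1$. \qed

\begin{lem}\label{lem:lower}
Let $\phi\in\coinf(\frac34B)$ and $\psi=|\nabla^s\phi|$. There are numbers $\beta_F\ge0$, indexed by cubes, such that $\sum_F\beta_F\one_F\le M\psi$ and
$$
h_B|\phi|\lesssim\sum_F\beta_Fr_F^sh_F\one_F\lesssim(H+r_B^{-2})^{-s/2}M\psi.
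$$
\end{lem}

\pf{Proof} Let $\ell$ be the largest power of $8$ with $20\sqrt n\,\ell\le r_B$. Let $\mathcal F$ be the family of cubes of side at most $\ell$ that meet $\frac34B$. For $F\in\mathcal F$ we have $F^*\subset B$, so $h_B\le h_F$ on $F$. Taylor's formula along rays gives $|\phi(x)|\lesssim\int\psi(y)|x-y|^{s-n}dy$, and therefore
$$
|\phi|\lesssim\sum_{Q\in\mathcal F}r_Q^s\psi_Q\one_Q.
$$
For $F\in\mathcal F$, put $\beta_F=\psi_F-\psi_{\widehat F}$ if $r_F<\ell$ and $\beta_F=\psi_F$ if $r_F=\ell$. Put $\beta_F=0$ for the other cubes. Then $\psi_Q=\sum_{F\supseteq Q}\beta_F$ for $Q\in\mathcal F$, so $\sum\beta_F\one_F\le M\psi$. Exchanging the sums gives the first inequality.

Fix a cube $Q$. By Lemma \ref{lem:gauge}(5), we have on $Q$
$$
\sum_{F\supseteq Q}\beta_Fr_F^sh_F\lesssim(H+r_B^{-2})^{-s/2}\Big(\sum_{F\supseteq Q}\beta_F\one_{F^*}\Big).
$$
The balls $F^*$ are nested. At a point $y$, the last sum is thus at most $\psi_F\lesssim M\psi(y)$, where $F\supseteq Q$ is the smallest cube with $y\in F^*$. Letting $Q$ shrink, we obtain the second inequality. \qed

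The numbers $\delta_Q$ measure the decrease of the gauge from one scale to the next.

\begin{lem}\label{lem:delta}
\begin{enumerate}
\item There is $C_0=C_0(n)\ge1$ such that $0\le h_F-h_{\widehat F}\le C_0\delta_Fh_Q$ on $Q^*$ whenever $Q\subsetneq F$.
\item $\sum_Q\delta_Qh_Q\one_{\frac12Q^*}\lesssim1$.
\item $\delta_Q\sup_{Q^*}v\lesssim r_Q^s\av_{2\widehat Q^*}(W_sv)$ for all solutions $v\ge0$ in $2\widehat Q^*$.
\end{enumerate}
\end{lem}

\pf{Proof} The function $h_F-h_{\widehat F}$ is a nonnegative solution in $F^*$ with mean at most $\delta_F$, and $Q^*\subset\frac14F^*$. Hence item 1 follows from Lemma \ref{lem:gauge}(1).

By Lemma \ref{lem:gauge}(4) and (1), $h_{\widehat Q}\le(1-2^{-n}\delta_Q)h_Q$ on $Q^*$. At $x\in\frac12Q^*$, \eqref{geo2} then gives
$$
\delta_Qh_Q\le2^n(h_Q-h_{\widehat Q})\le2^n(h_{Q_-}-h_{Q_+}).
$$
For a given $x$, each generation has a bounded number of such cubes $Q$, and the right hand side telescopes over the generations. This proves item 2.

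Item 3 is Lemma \ref{lem:FP}, since $\delta_Q\le8^n\delta(\widehat Q^*)$. \qed

\section{A weighted inequality}

Theorems \ref{th:max} and \ref{th:riesz} both rest on the following result.

\begin{theo}\label{th:weight}
Let $1<p<\infty$ and let $W\ge W_s$ be measurable. Let $K\in[0,\infty]$ be the best constant in
\begin{equation}\label{T}
\|Wh_B\phi\|_p\le K\|\nabla^s\phi\|_p\quad\text{for all balls $B$ and all }\phi\in\coinf(\tfrac12B),
\end{equation}
and let $\Lambda=\sup_{\lambda>0}\|W(H+\lambda)^{-s/2}\|_{L^p\to L^p}$. Then
$$
K\lesssim\Lambda\lesssim K+K^p.
$$
Moreover, \eqref{T} holds for all $\phi\in\coinf(\frac34B)$ with a constant $\lesssim\Lambda$.
\end{theo}

\pf{Proof} The last assertion, and with it $K\lesssim\Lambda$, follows from Lemma \ref{lem:lower} and the maximal theorem.

Assume $K<\infty$. Let $\Q_N$ be the family of cubes with $8^{-N}\le r_Q\le8^N$. For $f\ge0$ in $L^p$, put
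$$
\A f=\sum_{Q\in\Q_N}r_Q^sf_Qh_Q\one_Q.
$$
By Lemma \ref{lem:upper} and monotone convergence, it suffices to prove $\|W\A f\|_p\lesssim(K+K^p)\|f\|_p$ uniformly in $N$.

Below, all sums run over cubes in $\Q_N$. For the cubes $P$ of side $8^N$ we redefine $\delta_P=1$. Lemma \ref{lem:delta}(2) remains true, and the other two items will not be applied to these cubes. Set $\ep_0=1/(256C_0)$ and
$$
D(Q,P)=\sum_{Q\subseteq F\subsetneq P}\delta_F,\qquad
J_Pf=\sum_{Q\subseteq P,\ D(Q,P)\le\ep_0}r_Q^sf_Q\one_Q.
$$
The cubes that appear in $J_Pf$ form the block below $P$.

\medskip\noindent\emph{Step 1: use of the hypothesis.}
For any numbers $\alpha_F\ge0$,
\begin{equation}\label{T2}
\Big\|Wh_P\sum_{F\subseteq P}\alpha_Fr_F^s\one_F\Big\|_p\lesssim K\Big\|\sum_{F\subseteq P}\alpha_F\one_F\Big\|_p.
\end{equation}
Indeed, let $\psi=\sum\alpha_F\one_F$ and $\phi=(r_P^{-2}-\Delta)^{-s/2}\psi$. Writing this operator as an integral of the heat semigroup and keeping the times between $r_F^2$ and $2r_F^2$, we see that it maps $\one_F$ to a function $\gtrsim r_F^s\one_F$. Hence $\phi\gtrsim\sum\alpha_Fr_F^s\one_F$. Let $\eta\in\coinf(\frac12P^*)$ be a standard cutoff equal to $1$ on $P$. Then $\|\nabla^s(\eta\phi)\|_p\lesssim\|\psi\|_p$ by Calder\'on--Zygmund theory, and \eqref{T} extends to $\eta\phi$ by Fatou's lemma. This proves \eqref{T2}.

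In particular, $r_P^{sp}\int_P(Wh_P)^p\lesssim K^p|P|$ for every cube $P$. It follows that, for each $k$,
\begin{equation}\label{one}
\Big\|W\sum_{r_Q=8^k}r_Q^sf_Qh_Q\one_Q\Big\|_p\lesssim K\|f\|_p.
\end{equation}
Thus $W\A f\in L^p$. Also, $h_P\lesssim(\av_{\frac12P^*}h_P)h_Q$ on each child $Q$ of $P$, and this mean is at most $1$. Applying the previous bound to the children, we get
\begin{equation}\label{T3}
r_P^{sp}\int_P(Wh_P)^p\lesssim K^p\int_{\frac12P^*}h_P.
\end{equation}

\medskip\noindent\emph{Step 2: the sum over blocks.}
We claim that for every $f\in L^p$,
\begin{equation}\label{block}
\sum_P\delta_P\|Wh_PJ_Pf\|_p^p\lesssim K^p\|f\|_p^p.
\end{equation}
Put $\alpha_F=f_F-f_{\widehat F}\ge0$, so that $f_Q=f_P+\sum_{Q\subseteq F\subsetneq P}\alpha_F$ and $\sum_F\alpha_F\one_F\le Mf$. Since $D(F,P)\le D(Q,P)$ for $Q\subseteq F\subseteq P$, summing geometric series gives
$$
J_Pf\le2r_P^sf_P\one_P+2\sum_{F\subsetneq P,\ D(F,P)\le\ep_0}\alpha_Fr_F^s\one_F.
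$$
By \eqref{T3} and Lemma \ref{lem:delta}(2), the first term contributes to \eqref{block} at most a constant times
$$
K^p\sum_P\delta_P\int_{\frac12P^*}h_P\,(Mf)^p\lesssim K^p\|f\|_p^p.
$$
By \eqref{T2}, the second term contributes at most a constant times $K^p\sum_P\delta_P\|\psi_P\|_p^p$, where
$$
\psi_P=\sum_{F\subsetneq P,\ D(F,P)\le\ep_0}\alpha_F\one_F\le Mf.
$$
For fixed $F$, the sum of $\delta_P$ over the cubes $P\supsetneq F$ with $D(F,P)\le\ep_0$ is at most $\ep_0+1\le2$. Hence $\sum_P\delta_P\psi_P\le2Mf$ and $\sum_P\delta_P\psi_P^p\le2(Mf)^p$. The claim follows.

\medskip\noindent\emph{Step 3: the contribution of the large scales.}
Put $g=f+W\A f\in L^p$ and
$$
U_Q=\sum_{P\supseteq Q}r_P^sf_Ph_P,\qquad y_Q=\sup_{Q^*}U_Q.
$$
The function $U_Q$ is a solution in $Q^*$, so $U_Q\le y_Qh_Q$. We first show that
\begin{equation}\label{y1}
\delta_Qy_Q\lesssim r_Q^sg_Q.
\end{equation}
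This is clear if $r_Q\ge8^{N-1}$, as then $y_Q\lesssim r_Q^sf_Q$. Otherwise, let $Q''$ be the parent of $\widehat Q$. Then $U_Q\le U_{Q''}+Cr_Q^sf_Q$ on $Q^*$, and $U_{Q''}$ is a solution in $2\widehat Q^*$. Let $x\in2\widehat Q^*$ and $P\supseteq Q''$. By \eqref{geo}, $x\in\frac12P^*$. By \eqref{geo2}, $f_Ph_P(x)\lesssim f_{P_-}h_{P_-}(x)$, where $P_-\in\Q_N$ is the cube of side $r_P/8$ that contains $x$. Thus $U_{Q''}\lesssim\A f$ on $2\widehat Q^*$. Lemma \ref{lem:delta}(3) and $W\ge W_s$ now give \eqref{y1}.

Let $\mathcal P(Q)$ be the set of cubes $P\supseteq Q$ in $\Q_N$ for which the interval $[D(Q,P),D(Q,P)+\delta_P]$ meets $[\ep_0/2,\ep_0]$. As $P$ runs over all the cubes of $\Q_N$ containing $Q$, these intervals cover $[0,1]$, by our convention at the top scale. Therefore
\begin{equation}\label{mass}
\sum_{P\in\mathcal P(Q)}\delta_P\ge\ep_0/2.
\end{equation}
Fix $P\in\mathcal P(Q)$ and let $\Sigma=\sum_{Q\subseteq F\subseteq P}r_F^sg_F$. Since $y_F\le y_{\widehat F}+r_F^sf_F$, we have $y_Q\le y_F+\Sigma$ whenever $Q\subseteq F\subseteq P$. Average this over $F$ with the weights $\delta_F$, whose sum is at least $\ep_0/2$. By \eqref{y1}, we obtain $y_Q\lesssim\Sigma$. As $D(Q,P)\le\ep_0$, this gives
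\begin{equation}\label{y2}
y_Q\lesssim J_Pg\quad\text{on }Q,\qquad P\in\mathcal P(Q).
\end{equation}

\medskip\noindent\emph{Step 4: a pointwise inequality.}
Fix $x$ outside a null set, and let $Q_k\ni x$ be the cube of side $8^k$, $|k|\le N$. All functions in this step are evaluated at $x$. Put
$$
a_k=r_{Q_k}^sf_{Q_k}h_{Q_k},\qquad b_k=a_kU_{Q_k}^{p-1}.
$$
Since $U_{Q_k}=\sum_{j\ge k}a_j$, we have $(\A f)^p\le p\sum_kb_k$.

Call $k>-N$ \emph{slow} if $h_{Q_{k-1}}\le128h_{Q_k}$. If $k>-N$ is not slow, then $b_k\le b_{k-1}/2$. Hence $\sum_kb_k\le2b_{-N}+2\sum_{k\text{ slow}}b_k$. As $b_{-N}=a_{-N}(\A f)^{p-1}$, Young's inequality yields
$$
(\A f)^p\lesssim a_{-N}^p+\sum_{k\text{ slow}}b_k.
$$
Let $k$ be slow, $Q=Q_k$ and $P\in\mathcal P(Q)$. By Lemma \ref{lem:delta}(1),
$$
h_Q-h_P\le C_0D(Q,P)h_{Q_{k-1}}\le\tfrac12h_Q,
$$
so $h_Q\le2h_P$. With \eqref{mass} and \eqref{y2}, this gives
$$
b_k\le r_Q^sf_Q\,y_Q^{p-1}h_Q^p\lesssim\sum_{P\in\mathcal P(Q)}\delta_Ph_P^p\,r_Q^sf_Q\,(J_Pg)^{p-1}.
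$$
Summing over $k$, we arrive at
$$
(\A f)^p\lesssim a_{-N}^p+\sum_P\delta_Ph_P^p\,(J_Pf)(J_Pg)^{p-1}.
$$

\medskip\noindent\emph{Step 5: conclusion.}
Multiply the last inequality by $W^p$ and integrate. We use \eqref{one} for the first term. For the sum we use H\"older's inequality, and then \eqref{block} for both $f$ and $g$. With $X=\|W\A f\|_p$, the result is
$$
X^p\lesssim K^p\|f\|_p\big(\|f\|_p+X\big)^{p-1}.
$$
Since $X$ is finite, it follows that $X\lesssim(K+K^p)\|f\|_p$. \qed

\section{Maximal inequalities and $L^p$ domains}

\pf{Proof of Theorem \ref{th:max}} We apply Theorem \ref{th:weight} with $s=2$ and $W=V$. It remains to see that \eqref{max} is equivalent to $\Lambda<\infty$.

If \eqref{max} holds with constant $C$, then $\Lambda\le2C$, because $\lambda(H+\lambda)^{-1}$ is a contraction on $L^p$. Conversely, let $\Lambda<\infty$ and $u\in\D_p(H)$. Then $\|Vu\|_p\le\Lambda\|Hu+\lambda u\|_p$ for all $\lambda>0$, so $\|Vu\|_p\le\Lambda\|Hu\|_p$. The identity $\Delta u=Vu-Hu$ holds in the sense of distributions when $(H+1)u\in L^2\cap L^p$, and in general by density. This gives the bound on $\Delta u$. \qed

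\pf{Proof of Corollary \ref{cor:dom}} If the two spaces coincide, then $V(H+1)^{-1}$ is bounded on $L^p$ by the closed graph theorem. For $r_B\le1$, the positive operator $(H+r_B^{-2})^{-1}$ is dominated by $(H+1)^{-1}$. Lemma \ref{lem:lower} thus gives \eqref{C2} for these balls.

Conversely, assume \eqref{C2} for $r_B\le1$. We check \eqref{C2} for the potential $V+1$, whose gauges we denote by $\tilde h_B$. Constants may now depend on $K$. For $r_B\le1$, it suffices to note that $\tilde h_B\le h_B$. For $r=r_B>1$, comparison with the constant potential $1$ gives $\tilde h_B\lesssim e^{-cr}$ on $\frac34B$. Hence $\tilde h_B\lesssim e^{-cr}h_{B'}$ on every ball $B'$ of radius $1/8$ that meets $\frac12B$. By a partition of unity and Poincar\'e's inequality,
$$
\|(V+1)\tilde h_B\phi\|_p\lesssim e^{-cr}\|\phi\|_{W^{2,p}}\lesssim\|\nabla^2\phi\|_p,\qquad\phi\in\coinf(\tfrac12B).
$$
Theorem \ref{th:max} for $V+1$ now shows that every $u\in\D_p(H)$ satisfies $u\in W^{2,p}$ and $Vu\in L^p$. If $u$ is any function with these two properties, then $w=u-(H+1)^{-1}(-\Delta u+Vu+u)$ solves $(-\Delta+V+1)w=0$, with $w,Vw\in L^p$. Kato's inequality gives $(1-\Delta)|w|\le0$, so $w=0$ and $u\in\D_p(H)$. \qed

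\section{Riesz transforms}

In this section $2<p<\infty$. We first show that $\nabla u$ and $mu$ control each other when $u$ is close to a solution on every ball.

\begin{lem}\label{lem:equiv}
Let $0\le u\in W^{1,2}(\RR^n)$ and $G\in L^p$. Assume that for each ball $B$ there is a solution $v\ge0$ in $B$ such that
\begin{equation}\label{approx}
\big(\av_B|\nabla(u-v)|^2\big)^{1/2}+r_B^{-1}\av_B|u-v|\le G(x)\quad\text{for all }x\in B.
\end{equation}
Then $\|\nabla u\|_p+\|G\|_p\sim\|mu\|_p+\|G\|_p$.
\end{lem}

\pf{Proof} Let $x$ be a Lebesgue point of $u$, let $B\ni x$ have radius $r$, and take the solution $v$ attached to $2B$. By Poincar\'e's inequality,
$$
u(x)\le\av_Bu+CrM(\nabla u)(x)\le\sup_Bv+Cr\big(G+M(\nabla u)\big)(x).
$$
Multiply by $\delta(B)/r$ and use the second inequality of Lemma \ref{lem:FP}. This gives $mu\lesssim M_2(\nabla u)+G$, which proves one half of the lemma.

For a vector field $Y\in L^2$, define
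$$
\E Y(x)=\sup_{B\ni x}\ \inf_\Phi\ \av_B|Y-\Phi|,
$$
where $\Phi$ runs over the integrable fields on $B$ with harmonic components. We claim that $\|Y\|_p\lesssim\|\E Y\|_p$. For $0<t<\frac12$, the mean oscillation of $\Phi$ on $tB$ is $\lesssim t\av_B|\Phi|$. Hence the sharp maximal function satisfies
$$
Y^\sharp\lesssim t^{-n}\E Y+tMY.
$$
If $Y\in L^p$, the claim follows from the inequality $\|Y\|_p\lesssim\|Y^\sharp\|_p$ of Fefferman and Stein \cite{FS}, on taking $t$ small. In general, apply this to $\varphi*Y\in L^2\cap L^\infty$, where $\varphi\ge0$ is a mollifier. The infimum in the definition of $\E$ is a continuous seminorm on $L^1(B)$, so $\E(\varphi*Y)\le\varphi*\E Y$. Fatou's lemma then proves the claim.

Now let $B\ni x$ have radius $r$, and take the solution $v$ attached to $4B$. Let $\Gamma$ be the fundamental solution of $\Delta$. The field $\Phi=\nabla v-\nabla\Gamma*(\one_BVv)$ is harmonic in $B$. By Lemma \ref{lem:gauge}(1) and (2),
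\begin{align*}
\av_B|\nabla v-\Phi|&\lesssim r\av_B(Vv)\lesssim r^{-1}\delta(2B)\sup_{2B}v\\
&\lesssim r^{-1}\delta(4B)\av_{4B}v\lesssim\av_{4B}(mu)+G(x).
\end{align*}
Thus $\E(\nabla u)\lesssim M(mu)+G$, and the other half follows. \qed

\begin{lem}\label{lem:two}
If $0\le u\in\V\cap L^\infty$ and $H^{1/2}u\in L^p$, then
\begin{equation}\label{eq1}
\|\nabla u\|_p+\|H^{1/2}u\|_p\sim\|mu\|_p+\|H^{1/2}u\|_p.
\end{equation}
If $B$ is a ball and $\phi\in\coinf(\frac34B)$, then
\begin{equation}\label{eq2}
\|\phi\nabla h_B\|_p+\|\nabla\phi\|_p\sim\|\phi\,mh_B\|_p+\|\nabla\phi\|_p.
\end{equation}
\end{lem}

\pf{Proof} In both cases we check \eqref{approx} on an arbitrary ball $O$.

For \eqref{eq1}, let $g=H^{1/2}u$. Let $v$ be the solution in $O$ with $w=u-v\in W_0^{1,2}(O)$, and extend $w$ by $0$. Then $w\in\V$, and testing the equation of $v$ against $w$ gives
$$
\|H^{1/2}w\|_2^2=\int g\,H^{1/2}w.
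$$
We have $H^{1/2}w=c\int_0^\infty(w-e^{-tH}w)t^{-3/2}dt$ and $|e^{-tH}w|\le e^{t\Delta}|w|$. Hence $|H^{1/2}w(y)|\lesssim\|w\|_1|y-x_O|^{-n-1}$ outside $2O$, where $x_O$ is the center of $O$. For $x\in O$, it follows that
\begin{align*}
\|H^{1/2}w\|_2^2&\lesssim\|g\|_{L^2(2O)}\|H^{1/2}w\|_2+r_O^{-1}\|w\|_1Mg(x)\\
&\lesssim|O|^{1/2}M_2g(x)\,\|H^{1/2}w\|_2.
\end{align*}
Here we used $r_O^{-1}\|w\|_1\lesssim|O|^{1/2}\|\nabla w\|_2$ and $\|\nabla w\|_2\le\|H^{1/2}w\|_2$. The same two inequalities now give \eqref{approx} with $G=CM_2g$.

For \eqref{eq2}, replace $\phi$ by the Lipschitz function $|\phi|$, and put $u=\phi h_B$ and $G=CM_2(\nabla\phi)$. If $O$ does not meet $\frac34B$, take $v=0$. If it does and $r_O>r_B/16$, take $v=0$ again. In this case \eqref{approx} follows from $\|\nabla u\|_2\le3\|\nabla\phi\|_2$, which is a consequence of Lemma \ref{lem:gauge}(3), and from $\|u\|_1\lesssim r_B\|\nabla\phi\|_1$. In the remaining case $2O\subset B$, and we take $v=(\av_O\phi)h_B$. Then $u-v=(\phi-\av_O\phi)h_B$ on $O$. Apply Lemma \ref{lem:gauge}(3) to $\xi=\eta(\phi-\av_O\phi)$, where $\eta\in\coinf(2O)$ is a cutoff equal to $1$ on $O$. Together with Poincar\'e's inequality, this gives \eqref{approx}. Since $|\nabla u-\phi\nabla h_B|\le|\nabla\phi|$, Lemma \ref{lem:equiv} yields \eqref{eq2}. \qed

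\pf{Proof of Theorem \ref{th:riesz}} Put $T_\lambda=H^{1/2}(H+\lambda)^{-1/2}$. The power series of $\sqrt{1-z}$ gives
$$
T_\lambda=I-\sum_{k\ge1}c_k\lambda^k(H+\lambda)^{-k},\qquad c_k\ge0,\quad\sum c_k=1.
$$
So $T_\lambda$ has norm at most $2$ on $L^p$, and \eqref{grad} implies that $\nabla(H+\lambda)^{-1/2}$ is bounded on $L^p$ uniformly in $\lambda$.

The converse holds too. Let $u\in\V$ with $H^{1/2}u\in L^p$. Since $H$ is injective, $T_\lambda\to I$ strongly in $L^2$ as $\lambda\to0$. The gradient of $(H+\lambda)^{-1/2}H^{1/2}u$ therefore tends to $\nabla u$ in $L^2$, and Fatou's lemma applies. The same two remarks hold with $V^{1/2}$ in place of $\nabla$.

Apply \eqref{eq1} to $u=(H+\lambda)^{-1/2}f$, where $f\ge0$ is bounded with compact support. We find that $\nabla(H+\lambda)^{-1/2}$ is uniformly bounded on $L^p$ if and only if $m(H+\lambda)^{-1/2}$ is. Hence \eqref{grad} is equivalent to $\Lambda<\infty$ for $s=1$ and $W=m$. Likewise, \eqref{RT} is equivalent to $\Lambda<\infty$ for $s=1$ and $W=m+V^{1/2}$. By Theorem \ref{th:weight}, each of them is equivalent to the corresponding inequality \eqref{T}. Finally, \eqref{eq2} allows us to replace $mh_B$ by $|\nabla h_B|$ in \eqref{T}. \qed

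\section{Conditions on averages}

The following lemma is a version of the trace inequality of Fefferman and Phong \cite{Fe}.

\begin{lem}\label{lem:morrey}
Let $1<q<\infty$ and $W\ge0$. Assume that
$$
r_B^s\big(\av_{\frac14B}(Wh_B)^q\big)^{1/q}\le A\quad\text{for all balls }B.
$$
Then \eqref{T} holds with $K\lesssim A$ for $1<p<q$, and also for $p=q$ if $q>n/s$.
\end{lem}

\pf{Proof} The hypothesis gives $r_F^s(\av_F(Wh_F)^q)^{1/q}\lesssim A$ for all cubes $F$. Let $p<q$ and $0\le g\in L^{p'}$. By Lemma \ref{lem:lower} and H\"older's inequality,
$$
\int Wh_B|\phi|\,g\lesssim A\sum_F\beta_F|F|\inf_FM_{q'}g\le A\int M(\nabla^s\phi)\,M_{q'}g.
$$
Since $p'>q'$, this proves the first assertion.

Covering $\frac12B$ by boundedly many cubes $F$ with $F^*\subset B$ and $r_F\sim r_B$, we get $\|Wh_B\|_{L^q(\frac12B)}\lesssim Ar_B^{n/q-s}$. If $q>n/s$, we also have $\|\phi\|_\infty\lesssim r_B^{s-n/q}\|\nabla^s\phi\|_q$, and the second assertion follows. \qed

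\pf{Proof of Corollary \ref{cor:av}} Suppose that \eqref{max} or \eqref{grad} holds for $p=q$. Apply the last assertion of Theorem \ref{th:weight} to a cutoff $\phi\in\coinf(\frac34B)$ equal to $1$ on $\frac12B$. This gives $S_2(q)<\infty$ in the first case and, by \eqref{eq2}, $S_1(q)<\infty$ in the second.

If $S_2(q)<\infty$, then Lemma \ref{lem:morrey} applies to $W=V$. If $q>2$ and $S_1(q)<\infty$, it applies to $W=m$, as one sees from \eqref{eq2} with a cutoff $\phi\in\coinf(\frac12B)$ equal to $1$ on $\frac14B$. Items 1 and 2 follow, the range $p\le2$ of \eqref{grad} being known.

For item 3, scale so that $r_B=1$. Cover $\frac34B$ by balls $\frac12B'$ with $B'\subset B$ and use $h_B\le h_{B'}$. We get $\|\Delta h_B\|_{L^q(\frac34B)}\lesssim S_2(q)$. So $h_B$ is bounded in $W^{2,q}(\frac12B)\cap L^\infty(\frac12B)$, uniformly in $B$. The Gagliardo--Nirenberg and Sobolev inequalities give $S_1(2q)<\infty$, and $S_1(p)<\infty$ for $p<q^*$. The assertion on \eqref{grad} now follows from item 2. Since $V^{1/2}h_B\le(Vh_B)^{1/2}$, Lemma \ref{lem:morrey} applies to $W=m+V^{1/2}$ with exponent $2q$, and this gives the assertion on \eqref{RT}. \qed

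\begin{rem}\label{rem:Bq}\rm
Let $V\in B_q$. By \cite[Corollary 5.3]{AB}, if $v\ge0$ is subharmonic near $\overline{2R}$, where $R$ is any Euclidean cube, then $(\av_R(Vv)^q)^{1/q}\le C\av_{2R}(Vv)$. Covering $\frac12B$ by such cubes and using Lemma \ref{lem:gauge}(2), we obtain
$$
\big(\av_{\frac12B}(Vh_B)^q\big)^{1/q}\le C\av_{\frac34B}(Vh_B)\le Cr_B^{-2}.
$$
So $S_2(q)$ is bounded in terms of $n$, $q$ and the $B_q$ constant of $V$. By Gehring's lemma, the same is true of $S_2(q+\ep)$ for some $\ep>0$.
\end{rem}

\pf{Proof of Corollary \ref{cor:rho}} Constants may depend on $\theta$. Let $O=B(y,\rho(y))$. By the first hypothesis and Lemma \ref{lem:gauge}(2),
$$
\theta|O|-\int_O(1-h_{2O})\le\rho(y)^2\int_OVh_{2O}\lesssim|O|\,\delta(2O).
$$
Hence $\delta(2O)\gtrsim1$. By Lemma \ref{lem:gauge}(4), there is $\kappa=\kappa(n,\theta)>0$ with $h_{8O}\le1-\kappa$ on $O$. Therefore $\sup_Ov\le(1-\kappa)\sup_{8O}v$ for all solutions $v\ge0$ in $8O$. We choose $\ep\le\frac12$ such that $(1-\kappa)(1+8\ep)^2\le1$.

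Let $B$ have radius $r$ and let $x\in\frac12B$. Define $t_0=\rho(x)$ and $t_{j+1}=t_j+8(\rho(x)+\ep t_j)$, so that $t_j\lesssim(1+8\ep)^j\rho(x)$. If $y\in B(x,t_j)$, then $B(y,8\rho(y))\subset B(x,t_{j+1})$. As long as $t_{j+1}\le r/2$, we thus have
$$
\sup_{B(x,t_j)}h_B\le(1-\kappa)\sup_{B(x,t_{j+1})}h_B.
$$
Iterating, we find $h_B\lesssim(\rho(x)/r)^2$ on $B\cap B(x,\rho(x))$.

If $\rho\ge r/2$ at the center of $B$, the second hypothesis directly gives $r^2(\av_{\frac12B}V^q)^{1/q}\le4A$. Otherwise $\rho\le r$ on $\frac12B$. By Vitali's lemma, $\frac12B$ is then covered by balls $O_i=B(x_i,\rho(x_i))$ with $x_i\in\frac12B$ and $\sum|O_i|\lesssim|B|$. For each of them, $\int_{O_i\cap B}(Vh_B)^q\lesssim A^qr^{-2q}|O_i|$. Summing over $i$ gives $S_2(q)\lesssim A$. \qed

\begin{rem}\label{rem:ex}\rm
Let $n\ge3$.

1) Let $V=\mu|x|^{-2}$, and define $\gamma=\gamma(\mu)>0$ by $\gamma(\gamma+n-2)=\mu$. For balls centered at $0$ we have $h_B=(|x|/r_B)^\gamma$. For any ball $B$, if $\frac12B$ meets $B(0,r_B/8)$, then $B(0,r_B/4)\subset B$ and
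\begin{equation}\label{hardy}
h_B\le(4|x|/r_B)^\gamma\quad\text{on }B(0,r_B/4).
\end{equation}
Hence $S_2(p)<\infty$ if and only if $(2-\gamma)p<n$. This condition is open in $p$, so it is also equivalent to \eqref{max}; compare \cite{Ok}. For $p>n/2$ it depends on $\mu$.

2) The endpoint $p=q$ in Corollary \ref{cor:av}(1) can fail when $q=n/2$. Let $V=\one_{B(0,1)}$. Then $S_2(n/2)\lesssim\|V\|_{n/2}$. On the other hand, $1-h_B\le(-\Delta)^{-1}V\le\frac12$ for all $B$, and there are test functions equal to $1$ on $B(0,1)$ with $\|\nabla^2\phi\|_{n/2}$ arbitrarily small. So \eqref{C2} fails for $p=n/2$.
\end{rem}

\section{Uniformity in the coupling constant}

This section contains the proof of Theorem \ref{th:conv}. If $V\in B_p$, all the potentials $\mu V$ have the same $B_p$ constant. The uniform inequality then follows from Remark \ref{rem:Bq}, Lemma \ref{lem:morrey} and Theorem \ref{th:weight}.

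\subsection{The converse for $p>n/2$}

Assume the uniform inequality. Constants may depend on its constant. We show that
\begin{equation}\label{RH}
\big(\av_{2B}V^p\big)^{1/p}\le C\av_BV\quad\text{for all balls }B.
\end{equation}
This contains both doubling and the reverse H\"older inequality, so it implies $V\in B_p$ when $V\not\equiv0$. The hypothesis is invariant under translations and dilations, and we may take $B=B(0,1)$. Put
$$
u_\mu=(-\Delta+\mu V+1)^{-1}\one_B,\qquad g_\mu=\mu Vu_\mu.
$$
Then $0\le u_\mu\le1$, $u_\mu$ decreases in $\mu$, and $\|g_\mu\|_p+\|u_\mu\|_{W^{2,p}}\le C$.

We have $u_0-u_\mu=(1-\Delta)^{-1}g_\mu$, and $u_0\ge2c_0>0$ on $2B$. As $p>n/2$, the kernel of $(1-\Delta)^{-1}$ lies in $L^{p'}$. Approximating it in $L^{p'}$ by a bounded function with compact support, we find $L\ge1$ and $\eta>0$ such that $\int_{LB}g_\mu\le\eta$ implies $u_\mu\ge c_0$ on $2B$. In that case $\mu\|V\|_{L^p(2B)}\le C$. Thus \eqref{RH} follows from the next lemma.

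\begin{lem}
There are $\ep>0$ and $J\ge1$, depending only on $n$, $p$ and the uniform constant, with the following property. If $\nu>0$ and $\nu\int_BV\le\ep$, then $\int_{LB}g_\mu\le\eta$ for some $\mu\in[2^{-J}\nu,\nu]$.
\end{lem}

\pf{Proof} Testing the equations of $u_{\mu/2}$ and $u_\mu$ against each other, we get
$$
\int_B(u_{\mu/2}-u_\mu)=\frac\mu2\int Vu_{\mu/2}u_\mu\ge\frac12\int g_\mu u_\mu.
$$
Sum over $\mu=2^{-j}\nu$, $0\le j<J$. For one of these values, $u=u_\mu$ and $g=g_\mu$ satisfy $\int gu\le2|B|/J$. This controls $g$ where $u$ is not small.

Let $0<a<b<1$. Let $\chi(t)$ be equal to $1$ for $t\le a$, to $\log(b/t)/\log(b/a)$ for $a\le t\le b$, and to $0$ for $t\ge b$. Put $\Psi(t)=\int_0^t\chi$, so that $0\le\Psi\le b$. Take $\zeta\in\coinf(2LB)$ with $\one_{LB}\le\zeta\le1$. Testing $g\le\one_B+\Delta u$ against $\chi(u)\zeta$ gives
$$
\int g\chi(u)\zeta\le|B\cap\{u<b\}|+\frac1{\log(b/a)}\int_{\{u>0\}}\zeta\,\frac{|\nabla u|^2}u+\int\Psi(u)\Delta\zeta.
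$$
The last term is at most $Cb$.

For the middle term we use Maz'ya's inequality $\||\nabla u|^2/u\|_p\lesssim\|\nabla^2u\|_p$ for $0\le u\in W^{2,p}$ (see \cite{MS}). It follows by approximation from H\"older's inequality and the identity
$$
\int\frac{|\partial_ju|^{2p}}{(u+t)^p}=\frac{2p-1}{p-1}\int\frac{|\partial_ju|^{2p-2}}{(u+t)^{p-1}}\,\partial_j^2u,\qquad t>0,\quad0\le u\in\coinf(\RR^n).
$$
So the middle term is at most $C/\log(b/a)$.

For the first term, let $z_\mu\in W_0^{1,2}(B)$ solve $(-\Delta+\mu V+1)z_\mu=1$ in $B$. Then $0\le z_\mu\le\min(u,z_0)$, $0<z_0\le1$ in $B$, and $\int_B(z_0-z_\mu)=\mu\int_BVz_\mu z_0\le\ep$. Hence $|B\cap\{u<b\}|\le|B\cap\{z_0<2b\}|+\ep/b$.

Altogether,
$$
\int_{LB}g\le\frac{2|B|}{aJ}+|B\cap\{z_0<2b\}|+\frac\ep b+\frac C{\log(b/a)}+Cb.
$$
This is at most $\eta$ if we choose first $b$ small, then $a$ and $\ep$ small, and finally $J$ large. \qed

\subsection{Counterexamples for $1<p\le n/2$}

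Here $n\ge3$. Suppose that $V$ is comparable to a constant on each ball $B(x,|x|/2)$, uniformly in $x\ne0$. Let $h_B$ be the gauge of $\mu V$ and $r=r_B$. For $x\in\frac12B$, apply Lemma \ref{lem:gauge}(1) and (5) to the ball $O$ with center $x$ and radius $\frac12\min(r,|x|)$. We obtain, uniformly in $\mu$,
\begin{equation}\label{last}
\mu Vh_B\le C\,(r^{-2}+|x|^{-2})\sup_Oh_B\quad\text{on }\tfrac12O.
\end{equation}
Hence $S_2(q)$ is bounded uniformly in $\mu$ for each $q<n/2$. For $p<n/2$, the potential $V=(1+|x|)^{-n-1}$ therefore satisfies the uniform inequality. It is integrable, so it belongs to no class $B_q$.

For $p=n/2$, take $V=|x|^{-2}$, which is not in $L^p_{loc}$. Let $\beta=\gamma(\min(\mu,1))$, so that $\beta\sim\min(\mu,1)$ and $\beta\le1$. We use \eqref{hardy} if $\mu\le1$. If $\mu>1$, we use \eqref{last} together with \eqref{hardy} for the smaller potential $|x|^{-2}$. In both cases, on $\frac12B$,
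$$
\mu Vh_B\lesssim r^{-2}+\beta|x|^{-2}(|x|/r)^\beta\one_{\{|x|<r/8\}}.
$$
Let $\phi\in\coinf(\frac12B)$. The term $r^{-2}$ is handled by Poincar\'e's inequality. For the other one, we may assume that $\frac12B$ meets $B(0,r/8)$. Split the integral in $|\phi(x)|\lesssim\int|\nabla^2\phi(y)||x-y|^{2-n}dy$ at $|y|=2^{1-j}r$. Young's inequality for the near part and H\"older's inequality for the far part give
$$
\av_{B(0,2^{-j}r)}|\phi|^p\lesssim(1+j)^{p-1}\|\nabla^2\phi\|_p^p,\qquad j\ge0.
$$
Summing over dyadic annuli, we obtain
$$
\|\mu Vh_B\phi\|_p^p\lesssim\Big(1+\beta^p\sum_{j\ge0}2^{-j\beta p}(1+j)^{p-1}\Big)\|\nabla^2\phi\|_p^p\lesssim\|\nabla^2\phi\|_p^p.
$$
By Theorem \ref{th:weight}, inequality \eqref{max} holds uniformly in $\mu$. This completes the proof of Theorem \ref{th:conv}. \qed

\end{document}
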